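\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\F}{\mathbb F}
\newcommand{\cA}{\mathcal A}
\newcommand{\cI}{\mathcal I}

\begin{document}

\title[The polynomial Romanoff theorem]{A short proof of the explicit polynomial Romanoff theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{11T06, 11T55}

\begin{abstract}
Shparlinski and Weingartner gave explicit bounds for the proportion of
polynomials of degree $n$ over a finite field that are the sum of an
irreducible polynomial of degree $n$ and a power of a fixed polynomial.
We give a short, self-contained proof of a slightly stronger result.
It replaces the analysis of Romanoff's series by a count of roots in
finite fields.
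\end{abstract}

\maketitle

\section{Introduction}

Romanoff~\cite{Rom} proved in 1934 that, for each integer $a\ge2$, the sums
of a prime and a power of $a$ form a set of positive lower density. For
$a=2$, numerical bounds for this density can be found in~\cite{ESP,Pintz}.

Shparlinski and Weingartner~\cite{SW} carried the theorem over to
polynomials over the field $\F_q$ of $q$ elements. Fix $g\in\F_q[x]$ of
degree $\delta\ge1$, and let $n\ge1$. Write $r(n,g,q)$ for the proportion of
the $q^n$ monic polynomials of degree $n$ that have the form $h+g^k$, with
$h$ monic irreducible of degree $n$ and $k\ge0$. Their main theorem states
that
\begin{equation}\label{eq:SW}
\frac{1+\delta/n}{\delta}\ge r(n,g,q)>
\frac{(1-2q^{-n/2})^2(1+\delta/n)^{-1}}
{\delta+8\frac{q}{q-1}\left(1+e^\gamma
\min\left\{5\sqrt{\delta/q},\,\frac{\log6\delta}{\log q}\right\}\right)},
\end{equation}
where $\gamma$ is Euler's constant. Variants of the problem have since been
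studied by Ding and Zhou~\cite{DZ} and by Wang~\cite{Wang}, but we know of
no other proof of~\eqref{eq:SW}. Here we give a simpler one, which also
removes the factor $(1+\delta/n)^{-1}$ and replaces $5$ by $3$.

\begin{theorem}\label{thm:main}
Put
\[
M=\frac{q}{q-1}\left(1+e^\gamma
\min\left\{3\sqrt{\delta/q},\ \frac{\log6\delta}{\log q}\right\}\right).
\]
For every prime power $q$, every $n\ge1$ and every $g\in\F_q[x]$ of degree
$\delta\ge1$,
\[
\frac{1+\delta/n}{\delta}\ge r(n,g,q)>\frac{(1-2q^{-n/2})^2}{\delta+8M}.
\]
In particular, \eqref{eq:SW} holds.
\end{theorem}

As in~\cite{Rom,SW}, the Cauchy--Schwarz inequality and a sieve reduce the
lower bound to an estimate for the average of $\Phi(g^k-g^l)$, where
\[
\Phi(f)=\prod_{p\mid f}\left(1-\frac1{|p|}\right)^{-1}.
\]
Here and below, $p$ is a monic irreducible polynomial and $|f|=q^{\deg f}$.
In~\cite{SW} this average is expanded over all squarefree moduli, which
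produces an analogue of Romanoff's series. The series is then estimated by
the method of Murty, Rosen and Silverman~\cite{MRS}. This takes an extremal
bound for Euler products, proved in several cases, followed by partial
summation and a separate integral for each term of the minimum.

We use instead the inequality
\begin{equation}\label{eq:linear}
\Phi(f)\le1+e^\gamma\sum_{j\ge1}\rho_j(f),\qquad
\rho_j(f)=\frac{\#\{\theta\in\F_{q^j}:f(\theta)=0\}}{q^j}.
\end{equation}
Its right side is linear in the root counts, so it can be averaged one
field at a time. What remains is a single truncated geometric series, from
which both terms of the minimum are read off. No composite moduli, partial
summation or division into ranges of $q$ and $\delta$ enter this estimate.

The idea of a linear majorant is known over the integers.
Radomskii~\cite[Theorem~1.1]{Rad} bounds averages of $m/\varphi(m)$, with an
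unspecified constant, by a sum over prime moduli alone, and he derives
Romanoff's theorem from this. Our proof of~\eqref{eq:linear} is a
counterpart of his grouping of divisors by their largest prime factor.
Controlling multiplicative orders through the size of $g^t-1$ is also
standard; see~\cite{MRS,SW}. Our contribution is the form~\eqref{eq:linear},
with the constants that~\eqref{eq:SW} requires, together with the averaging
in Lemmas~\ref{lem:roots} and~\ref{lem:average}. The sieve bound, which
\cite{SW} quotes from Pollack~\cite{Pol}, is proved here as well, so that
the argument depends on none of the cited results.

The non-monic version of the theorem in~\cite{SW} follows in the same way.
Let $\widetilde r(n,g,q)$ be the proportion of all $(q-1)q^n$ polynomials of
degree $n$ that have the form $h+g^k$, with $h$ any irreducible polynomial
of degree $n$ and $k\ge0$.

\begin{theorem}\label{thm:all}
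The proportion $\widetilde r(n,g,q)$ satisfies both bounds of
Theorem~\ref{thm:main}.
\end{theorem}

\section{The upper bound}

Let $\cI$ be the set of monic irreducible polynomials of degree $n$, and
write $I=\#\cI=\eta q^n/n$. Then $nI$ counts the elements of $\F_{q^n}$ that
lie in no proper subfield containing $\F_q$. These subfields have at most
$\sum_{1\le d\le n/2}q^d<2q^{n/2}$ elements in all, so
\begin{equation}\label{eq:eta}
|1-2q^{-n/2}|<\eta\le1.
\end{equation}
(The absolute value matters only for $n=1$, when $\eta=1$.)

If $h$ and $h+g^k$ both have degree $n$, then $k\le n/\delta$. There are $I$
monic choices for $h$, and $(q-1)I$ choices in all. Hence both $r(n,g,q)$
and $\widetilde r(n,g,q)$ are at most
\[
\frac{I}{q^n}\left(1+\frac n\delta\right)\le\frac{1+\delta/n}{\delta}.
\]

\section{Auxiliary results}

\subsection{A linear bound for the product}

\begin{lemma}\label{lem:linear}
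The inequality~\eqref{eq:linear} holds for every nonzero $f\in\F_q[x]$.
\end{lemma}

\begin{proof}
Write $\rho_j=\rho_j(f)$. An irreducible $p$ has $\deg p$ roots in
$\F_{q^j}$ if $\deg p$ divides $j$, and none otherwise. Therefore
\[
\log\Phi(f)=\sum_{p\mid f}\sum_{i\ge1}\frac1{i|p|^i}
=\sum_{j\ge1}\frac{\rho_j}{j}.
\]
Put $P_j=\exp\bigl(\sum_{i\le j}\rho_i/i\bigr)$, so that $P_0=1$ and
$P_j\to\Phi(f)$. Since every $\rho_i$ lies in $[0,1]$ and the exponential is
convex,
\[
P_j-P_{j-1}=P_{j-1}(e^{\rho_j/j}-1)\le c_j\rho_j,
\qquad c_j=(e^{1/j}-1)\exp\Bigl(\sum_{i<j}\frac1i\Bigr).
\]
Summing over $j$ proves the lemma, provided that $c_j\le e^\gamma$.

By the definition of $\gamma$ we have $c_j\to e^\gamma$, so it suffices to
show that
\[
\frac{c_{j+1}}{c_j}=\frac{e^{1/(j+1)}-1}{1-e^{-1/j}}\ge1.
\]
This is a known fact (see~\cite{QG}). It follows from $2e^t-1\ge(1+t)^2$
for $t\ge0$, which gives
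\[
\log(2-e^{-1/j})=\int_0^{1/j}\frac{dt}{2e^t-1}
\le\int_0^{1/j}\frac{dt}{(1+t)^2}=\frac1{j+1}.\qedhere
\]
\end{proof}

\subsection{Averages over differences of powers}

In this subsection $K$ is any positive integer, and $\sum_{k\ne l}$ runs
over ordered pairs of distinct integers in $[0,K-1]$.

\begin{lemma}\label{lem:roots}
For $j\ge1$,
\[
\frac1{K^2}\sum_{k\ne l}\rho_j(g^k-g^l)
\le\min\left\{1,\ \frac32\sqrt{\delta/q^j}\right\}.
\]
\end{lemma}

\begin{proof}
The bound $1$ is trivial. For $\theta\in\F_{q^j}$, let $t(\theta)$ be the
multiplicative order of $g(\theta)$, with $t(\theta)=1$ if $g(\theta)=0$.
If $\theta$ is a root of $g^k-g^l$, then $k\equiv l\pmod{t(\theta)}$. For
each $k$, fewer than $K/t(\theta)$ values $l\ne k$ satisfy this congruence.
So the left side is at most $S/q^j$, where $S=\sum_\theta1/t(\theta)$.

Put $w_t=\#\{\theta:t(\theta)=t\}/t$. Then $S=\sum_tw_t$ and
$q^j=\sum_ttw_t$. Counting the roots of $g(g-1)$, $g+1$ and $g^t-1$, we find
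\[
w_1\le2\delta,\qquad w_2\le\delta/2,\qquad w_t\le\delta\quad(t\ge3).
\]
Thus $w_t+2\sum_{s<t}w_s$ is at most $9\delta/2$ for $t=2$, and at most
$2t\delta$ for every other $t$. It follows that
\[
S^2=\sum_tw_t\Bigl(w_t+2\sum_{s<t}w_s\Bigr)
\le\frac94\,\delta\sum_ttw_t=\frac94\,\delta q^j.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:average}
We have $\sum_{k\ne l}\Phi(g^k-g^l)\le K^2M$.
\end{lemma}

\begin{proof}
By Lemmas~\ref{lem:linear} and~\ref{lem:roots}, the sum is at most
$K^2(1+e^\gamma\sigma)$, where
\[
\sigma=\sum_{j\ge1}\min\left\{1,\ \frac32\sqrt{\delta/q^j}\right\}.
\]
It remains to check that $1+e^\gamma\sigma\le M$. Summing the full geometric
series gives
\[
\sigma\le\frac32\sqrt\delta\,\frac{\sqrt q+1}{q-1}
\le\frac q{q-1}\cdot3\sqrt{\delta/q},
\]
which accounts for the first term of the minimum in $M$.

For the second, write $9\delta/4=q^{m+\alpha}$ with an integer $m\ge0$ and
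$0\le\alpha<1$. By convexity $q^{\alpha/2}\le1+\alpha(\sqrt q-1)$, so
\[
\sigma=m+\frac{q^{\alpha/2}}{\sqrt q-1}
\le\frac{\log(9\delta/4)}{\log q}+\frac{\sqrt q+1}{q-1}.
\]
The inequality $\log y\le y/e$, applied to $y=\sqrt q$ and $y=q$, gives
\[
\left(\sqrt q+\frac12\right)\log q\le\frac{5q}{2e}<q\log\frac83.
\]
As $\frac94\cdot\frac83=6$, we obtain
\[
\sigma\le\frac q{q-1}\cdot\frac{\log6\delta}{\log q}+\frac1{2(q-1)}.
\]
This suffices, because $e^\gamma<2$ and $1+1/(q-1)=q/(q-1)$.
\end{proof}

\subsection{Pairs of irreducible polynomials}

The next lemma is due to Pollack~\cite[Lemma~2]{Pol}. We include a proof for
completeness. It is the standard Selberg sieve, written as Bessel's
inequality.

\begin{lemma}\label{lem:sieve}
If $f\ne0$ and $\deg f<n$, then
\[
\#\{h\in\cI:h+f\in\cI\}\le\frac{8q^n}{n^2}\,\Phi(f).
\]
\end{lemma}

\begin{proof}
Call the set $\cA$, write $\#\cA=\beta q^n$, and assume $\beta>0$. Put
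$m=\lfloor n/2\rfloor$, and choose $h$ uniformly among the monic polynomials
of degree $n$. For $\deg p\le m$, let $\chi_p(h)$ be the indicator of
$p\mid h(h+f)$. Its mean $\nu(p)$ is $1/|p|$ if $p\mid f$ and $2/|p|$
otherwise. It vanishes on $\cA$, so $\nu(p)<1$. For monic squarefree $d$ of
degree at most $m$, put
\[
\psi_d=\prod_{p\mid d}\frac{\nu(p)-\chi_p}{\sqrt{\nu(p)(1-\nu(p))}}.
\]
Since $h$ is equidistributed modulo any polynomial of degree at most $2m$,
the Chinese remainder theorem shows that the $\psi_d$ are orthonormal. Each
is constant on $\cA$, and Bessel's inequality for the indicator of $\cA$
reads
\[
\beta^2L\le\beta,\qquad L=\sum_d\prod_{p\mid d}\frac{\nu(p)}{1-\nu(p)}.
\]

In the sums below, all polynomials are monic. Extend $\nu$ completely
multiplicatively. As $2^i\ge i+1$, the number $|z|\nu(z)$ is at least the
number of monic divisors of $z$ that are coprime to $f$. Expanding the
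geometric series in $L$, we therefore get
\[
L\ge\sum_{\deg z\le m}\nu(z)
\ge\sum_{\substack{\deg uv\le m\\ \gcd(v,f)=1}}\frac1{|uv|}.
\]
Now $\Phi(f)$ is the sum of $1/|w|$ over all $w$ whose irreducible factors
divide $f$, and every monic polynomial is such a $w$ times a $v$ coprime to
$f$. Hence
\[
\Phi(f)L\ge\sum_{\deg uv\le m}\frac1{|uv|}
=\frac{(m+1)(m+2)}2>\frac{n^2}8,
\]
and $\beta\le1/L<8\Phi(f)/n^2$.
\end{proof}

\section{The lower bounds}

\subsection{Monic polynomials}\label{sec:monic}

Take $K=\lceil n/\delta\rceil$. The powers $g^k$ with $0\le k<K$ are
distinct and have degree less than $n$. For monic $f$ of degree $n$, let
$C(f)$ be the number of these $k$ with $f-g^k\in\cI$. Then
$\sum_fC(f)=KI$, while Lemmas~\ref{lem:sieve} and~\ref{lem:average} give
\[
\sum_fC(f)^2=KI+\sum_{k\ne l}\#\{h\in\cI:h+g^k-g^l\in\cI\}
\le KI+\frac{8q^n}{n^2}K^2M.
\]
By the Cauchy--Schwarz inequality, the proportion of $f$ with $C(f)>0$ is at
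least
\[
\frac1{q^n}\cdot\frac{(KI)^2}{KI+8q^nK^2M/n^2}
=\frac{\eta^2}{\eta n/K+8M}
>\frac{(1-2q^{-n/2})^2}{\delta+8M},
\]
where the last step uses~\eqref{eq:eta} and $n/K\le\delta$. This proves
Theorem~\ref{thm:main}.

\subsection{Arbitrary polynomials}

Fix $c\in\F_q^\times$. Multiplying a polynomial by $c^{-1}$ does not change
$\Phi$, so Section~\ref{sec:monic} applies with $c^{-1}g^k$ in place of
$g^k$. The sums
\[
ch+g^k=c(h+c^{-1}g^k),\qquad h\in\cI,\quad 0\le k<K,
\]
therefore make up a proportion greater than
$(1-2q^{-n/2})^2/(\delta+8M)$ of the polynomials of degree $n$ with leading
coefficient $c$. Averaging over $c$ proves Theorem~\ref{thm:all}.

\end{document}
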